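# Four points in a planar quadrangulation: a square formula and the joint law of five distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the six mutual distances between four vertices of a random planar quadrangulation. When they do not form a tree metric, we show that the four-point function is a finite difference of the square of a generating function of quadrilaterals with geodesic sides. We evaluate enough of this function to obtain the joint law of five of the six distances, those kept by Gromov's tree approximation. This gives their law in the Brownian sphere. We also obtain the scaling limit of all six distances on the event that they form a tree metric, and show that the probability of this event tends to 1/4. The mean hyperbolicity of four points is 1/36 of their mean distance.

## 1. Introduction

### 1.1 The problem

The metric structure of a random map is encoded in its $p$-point functions, which count maps with $p$ marked vertices at prescribed mutual distances. For quadrangulations, the two-point function was computed in [1], after its scaling form had been predicted in [2]. The three-point function was computed by Bouttier and Guitter [3], and analogous formulas exist for general maps [4] and weighted cubic maps [5]. Rescaled quadrangulations converge to the Brownian sphere [6, 7], so all $p$-point functions have a scaling limit. For $p\ge4$, we know of no formula for the distances on an event of positive probability.

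The obstacle is explained in [3]. The Miermont bijection [8] has one free parameter per marked vertex, and reaches only distances of the form $d_{ij}=s_i+s_j$. For four points, this is a four-parameter family in a six-dimensional space, and its probability tends to zero. Recent work based on this bijection, such as [9], concerns Voronoi cells.

Here we cut the sphere along four geodesics into two quadrilaterals, which turn out to be essentially independent. In a quadrilateral, the law of either diagonal can be computed with orthogonal polynomials. The two diagonals must cross, so they cannot both be short. This determines the joint law of five distances.

We do not solve the four-point problem completely. The sixth distance is reduced to the joint law of the two diagonals of one quadrilateral, for which we have no general closed form.

Several ingredients are borrowed. Cutting along leftmost geodesics is the slice technique of [6, 7, 10], and polygons with geodesic sides appear in [11, 12]. We use the continued fraction of [10], and the finite differences are modelled on those of [3].

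Section 2 states the results. Section 3 establishes the decomposition into quadrilaterals. Section 4 enumerates the quadrilaterals and takes the scaling limit. Section 5 discusses what remains open.

### 1.2 The three-point function of quadrangulations

Each face has weight $g\in(0,1/12)$. Define $x\in(0,1)$, $R$ and $[n]$ by

$$g=\frac{x+1+x^{-1}}{(x+4+x^{-1})^2},\qquad R=\frac{x+4+x^{-1}}{x+1+x^{-1}},\qquad [n]=\frac{1-x^n}{1-x},$$

and set

$$R_n=R\,\frac{[n][n+3]}{[n+1][n+2]},\qquad H_n=R_1\cdots R_n=R^nh_n,\qquad h_n=\frac{[n+3]}{[3][n+1]}.$$

By [3], quadrangulations with three marked vertices at distances $s+t$, $t+u$, $u+s$ are counted by the third finite difference of

$$F(s,t,u)=\frac{[3]\,\big([s+1][t+1][u+1][s+t+u+3]\big)^2}{[s+t+1][s+t+3][t+u+1][t+u+3][u+s+1][u+s+3]}.\tag{1}$$

This function increases in each variable, with limit $F_\infty=[3]/(1-x)^2$. There are $\frac12 3^n\binom{2n}{n}$ triply-pointed quadrangulations with $n$ faces.

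Our building block is the square root $T=\sqrt F$. We also index it by side lengths, writing $T_{s+t,\,t+u,\,u+s}=T(s,t,u)$. It is zero unless $s,t,u$ are nonnegative integers.

## 2. The four-point function

### 2.1 The four-point function of quadrangulations

Call the marked vertices $1,2,3,4$, with indices modulo 4. Up to relabelling, $d_{13}+d_{24}$ is a largest of the three sums $d_{12}+d_{34}$, $d_{23}+d_{41}$, $d_{13}+d_{24}$. The array $\mathbf d=(d_{ij})$ can then be written

$$\begin{aligned}d_{12}&=s_1+s_2+a,& d_{23}&=s_2+s_3+b,& d_{13}&=s_1+s_3+a+b,\\ d_{34}&=s_3+s_4+a,& d_{41}&=s_4+s_1+b,& d_{24}&=s_2+s_4+a+b,\end{aligned}\tag{2}$$

with nonnegative integers $s_i,a,b$. This is the tight span of [13]: a rectangle $a\times b$ with four *legs* $s_i$. The *hyperbolicity* $\delta=\min(a,b)$ is half the gap between the two largest sums. It vanishes exactly when $\mathbf d$ is a tree metric.

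We call $d_{i,i+1}$ the *sides*, and $e=d_{13}$, $f=d_{24}$ the *diagonals*. Dependence on the sides is left implicit. Four marked vertices *dominate* $\mathbf d$ if their sides are those of $\mathbf d$ and their diagonals are at least $e$ and $f$.

Let $G_\ge(e,f)$ count the quadruply-pointed quadrangulations that dominate $\mathbf d$. The four-point function is its second difference in $e$ and $f$, with steps of 2.

A *quadrilateral* is a quadrangulation with a boundary made of four geodesics (see section 3.1). Let $\tilde Q$ count the quadrilaterals whose corners dominate $\mathbf d$, and put

$$Q(e,f)=\tilde Q\Big/\sqrt{H_{d_{12}}H_{d_{23}}H_{d_{34}}H_{d_{41}}}.\tag{3}$$

We set $Q=0$ if a leg is negative. Let $\Delta_i$ be the backward difference in $s_i$ at fixed $a,b$, and let $\Delta=\Delta_1\Delta_2\Delta_3\Delta_4$.

**Theorem 1.** *If $\delta\ge1$, then $G_\ge(e,f)=\Delta\,\big[Q(e,f)^2\big]$.*

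To evaluate $Q$, define

$$A(e)=T_{d_{12},d_{23},e}\,T_{d_{34},d_{41},e},\qquad A'(f)=T_{d_{41},d_{12},f}\,T_{d_{23},d_{34},f}.$$

Define $\kappa_k$ by $\sum_k\kappa_kz^k=1/\sum_k z^k/h_k$, and let $\theta_{s,t}(i)=T(s,t,i)/\sqrt{h_{s+i}h_{t+i}}$. For a tree metric with $a=0$, set

$$C(e,f)=\sqrt{h_{d_{23}}h_{d_{41}}}\sum_{i+k+j=b}\theta_{s_1,s_2}(i)\,\kappa_k\,\theta_{s_3,s_4}(j).\tag{4}$$

For $b=0$, shift the labels cyclically.

**Theorem 2.** *If $\delta\le2$, then*

$$Q(e,f)=\sum_{j\ge0}A(e+2j)-\sum_{j\ge1}A'(f-2j)+\mathbf 1_{\delta=2}\,C(e-2,f-2).\tag{5}$$

These two theorems determine the law of five distances. Gromov's *tree approximation* $\hat{\mathbf d}$, rooted at vertex 1 [14], is defined as follows. In the largest of the three sums, lower the distance that does not involve vertex 1 until the two largest sums agree. Five distances are unchanged, and the result is a tree metric that depends continuously on $\mathbf d$.

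Fix a tree metric of the form (2), with diagonals $e,f$. Consider the quadrangulations that have this tree approximation and in which $d_{13}+d_{24}$ is strictly the largest sum. They are counted by

$$G_\ge(e,f+2)-G_\ge(e+2,f+2)=\Delta\big[Q(e,f+2)^2-Q(e+2,f+2)^2\big].\tag{6}$$

By (5), the right side is an explicit finite expression.

### 2.2 Universal continuum limit

Let $g=\frac1{12}(1-\Lambda\epsilon^4)$ with $\epsilon\to0$. Put $\alpha=\sqrt{3/2}\,\Lambda^{1/4}$ and $K=3/(4\alpha^2)$. Sample a quadruply-pointed quadrangulation with probability proportional to its weight. The scaling form of $T$ is

$$\mathcal T(X,Y,Z)=\frac{\sqrt3}{\alpha}\,\frac{\sinh\alpha X\,\sinh\alpha Y\,\sinh\alpha Z\,\sinh\alpha(X+Y+Z)}{\sinh\alpha(X+Y)\,\sinh\alpha(Y+Z)\,\sinh\alpha(Z+X)}.$$

For $S_1,\dots,S_4,L>0$, define

$$\mathcal A=\mathcal T(S_2,S_1,S_3+L)\,\mathcal T(S_4,S_3,S_1+L),\qquad \mathcal C=\int_0^L\partial_y\mathcal T(S_1,S_2,y)\,\mathcal T(S_3,S_4,L-y)\,dy,$$

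$$\begin{aligned}\mathcal Q=\int_0^{\min(S_2,S_4)}\big[\,&\mathcal T(S_2-y,S_1+y,S_3+L+y)\,\mathcal T(S_4-y,S_3+y,S_1+L+y)\\ -\,&\mathcal T(S_1+y,S_2-y,S_4+L-y)\,\mathcal T(S_3+y,S_4-y,S_2+L-y)\big]\,dy.\end{aligned}$$

Let $\mathcal E$ be the following event: the tree of $\epsilon\hat{\mathbf d}$ separates $\{1,2\}$ from $\{3,4\}$, its legs are at most $S_1,\dots,S_4$, and its internal edge has length at most $L_0$.

**Theorem 3.** *The rescaled tree approximation $\epsilon\hat{\mathbf d}$ converges in law. Its three possible shapes are equally likely, and*

$$\mathbb P(\mathcal E)\to\frac1{K^3}\int_0^{L_0}\big[\mathcal Q\mathcal A+(S_3\leftrightarrow S_4)\big]\,dL,\tag{7}$$

$$\mathbb P(\mathcal E,\ \delta=0)\to\frac1{K^3}\int_0^{L_0}\big[\mathcal Q\mathcal C+(S_3\leftrightarrow S_4)\big]\,dL.\tag{8}$$

On the event $\delta=0$ we have $\hat{\mathbf d}=\mathbf d$, so (8) describes all six distances.

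Formula (7) also determines the law at fixed size. For four uniform vertices of a uniform quadrangulation with $n$ faces, $n^{-1/4}\mathbf d$ converges in law to the array $\mathbf D$ of distances between four uniform points of the Brownian sphere. This follows from the Gromov–Hausdorff–Prokhorov form of [6, 7], given in [15, Theorem 7].

In our ensemble, $n\epsilon^4$ converges to a variable $V$ with density proportional to $\sqrt v\,e^{-\Lambda v}$. Hence **(7) is the law of $V^{1/4}\hat{\mathbf D}$**, with $V$ independent of $\mathbf D$. It holds for every $\Lambda>0$, so it gives the law of $\hat{\mathbf D}$ by Laplace inversion.

### 2.3 Limiting behaviors

Letting the $S_i$ tend to infinity removes the conditions on the legs. We shall find

$$\mathcal A\to K,\qquad \mathcal Q\to\frac{K}{4\alpha}e^{-2\alpha L},\qquad \mathcal C\to K\big(1-(1+2\alpha L)e^{-2\alpha L}\big).\tag{9}$$

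**The internal edge.** Its length is half the gap between the two smallest sums. By (7) and (9), this length is asymptotically exponential with rate $2\alpha$. In the Brownian sphere, its $k$-th moment is therefore

$$\frac{k!\;\Gamma(3/2)}{6^{k/2}\,\Gamma(3/2+k/4)}.$$

**Tree metrics.** By (8) and (9),

$$\mathbb P(\mathbf d\text{ is a tree metric})\to\int_0^\infty e^{-y}\big(1-(1+y)e^{-y}\big)\,dy=\frac14.\tag{10}$$

**Hyperbolicity.** Summing over all quadruply-pointed quadrangulations, we shall prove the exact formula

$$\sum\delta\,g^n=\frac{3x^2(1+x^2)(1+x+x^2)^2}{(1-x)^4(1-x^2)^3}=3g^2+60g^3+\cdots\tag{11}$$

It gives $\mathbb E[\epsilon\delta]\to1/(16\alpha)$.

In the same ensemble, the two-point function [1] gives

$$\mathbb P(\epsilon d_{12}>D)\to\frac{\partial_\Lambda^2\big(2\alpha^2/\sinh^2\alpha D\big)}{\partial_\Lambda^2(-2\alpha^2/3)},$$

whose integral over $D$ is $9/(4\alpha)$. We have $\delta\le d_{12}$, and rescaled distances have bounded moments [16], so these means pass to the limit. In the Brownian sphere, **the mean hyperbolicity is 1/36 of the mean distance.**

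These values provide a check on (7). Keeping one $S_i$ finite, one finds that the four legs have total mean $91/(24\alpha)$. The six distances add up to three times this total, plus four times the internal edge, plus $2\delta$. Indeed,

$$3\cdot\tfrac{91}{24}+4\cdot\tfrac12+2\cdot\tfrac1{16}=6\cdot\tfrac94 .$$

## 3. Quadruply-pointed quadrangulations and pairs of quadrilaterals

### 3.1 Polygons with geodesic sides

A *disk* is a planar map with a distinguished outer face, all other faces having degree four. Its boundary may have pinch points. A *polygon* is a disk with marked corners that cut its boundary into *sides*, each of which is a geodesic of the disk. Polygons with two, three and four sides are called *lenses*, *triangles* and *quadrilaterals*.

Geodesics are paths of edges, so parallel edges give different geodesics. A geodesic is *rigid* if it is the only one between its endpoints.

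Let $\pi$ be a portion of the boundary of a disk. By planarity, among the geodesics joining its endpoints there is an *outermost* one, closest to $\pi$, and an *innermost* one. Cutting along any of these geodesics, and doubling its edges, produces two disks: an outer piece and a remainder.

Because the cut is a geodesic, distances within each piece are unchanged. The same holds when two disks are glued along geodesic boundary portions of equal length. The cut is outermost if and only if it is rigid in the outer piece. It is innermost if and only if it is rigid in the remainder.

In particular, suppose $\pi$ is a geodesic of length $n$. Then the disk corresponds bijectively to a lens of length $n$ together with a disk in which $\pi$ is rigid. We call this operation *sliding* $\pi$. We show in section 4.1 that lenses of length $n$ are counted by $H_n$.

### 3.2 Two types of quadrilaterals

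Fix $\mathbf d$ as in (2), with $a,b\ge1$. An *$i$-geodesic* is a geodesic from $i$ to $i+1$. The ball $\mathsf B_i$ is the set of vertices within distance $s_i$ of $i$. The following hold in any map whose marked vertices dominate $\mathbf d$.

- **(G1)** An $i$-geodesic never meets an $(i+2)$-geodesic. Otherwise the diagonals would add up to at most $d_{i,i+1}+d_{i+2,i+3}<e+f$.
- **(G2)** An $(i-1)$-geodesic meets an $i$-geodesic only in $\mathsf B_i$. Indeed, a common vertex at distance $\lambda$ from $i$ gives $d_{i-1,i+1}\le d_{i-1,i}+d_{i,i+1}-2\lambda$.
- **(G3)** The balls are disjoint, and an $i$-geodesic avoids $\mathsf B_k$ for $k\ne i,i+1$. Indeed, its distance to $k$ is at least $\frac12(d_{ik}+d_{i+1,k}-d_{i,i+1})>s_k$.

The *head* of an $i$-geodesic consists of its first $s_i$ edges, and its *tail* of the remaining ones. In a quadrilateral, the first edge of the tail of side $i$ is its *key edge*.

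A quadrilateral has *type I* if, for each $i$, every $i$-geodesic contains the tail of side $i$. It has *type II* if the four heads of its sides are rigid.

**Lemma 4.** *(i) The type I quadrilaterals that dominate $\mathbf d$ are counted by $\tilde Q\prod_iH_{s_i}/H_{d_{i,i+1}}$.*

*(ii) Fix distances between the corners for which the balls are disjoint. Restricting to type II divides the generating function by $\prod_iH_{s_i}$.*

*Proof.* For (ii), slide the four heads in turn. A geodesic competing with head $j$ stays in $\mathsf B_j$, so it cannot enter a lens attached along head $i\ne j$. The four operations therefore do not interfere.

For (i), treat the sides in turn. Slide side $i$, which detaches a lens. Within this lens, slide the head of the cut, which detaches a smaller lens of length $s_i$. Glue the smaller lens back onto the remainder.

This gives a quadrilateral in which every $i$-geodesic contains the tail of side $i$, together with a lens $\mathfrak l$ whose inner side has a rigid head. The steps are reversible, and such lenses $\mathfrak l$ are counted by $H_{d_{i,i+1}}/H_{s_i}$.

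It remains to check that attaching $\mathfrak l$ preserves the property already imposed on another side $j$. A $j$-geodesic can pass through $\mathfrak l$ only between two vertices of the inner side. By (G1) and (G2), there are two cases.

- If $j=i-1$, both vertices are on the head of the inner side. This head is rigid in $\mathfrak l$, so no new path appears.
- If $j=i+1$, both vertices are in $\mathsf B_j$. Only the head of the $j$-geodesic is then affected. ∎

### 3.3 Gluing two quadrilaterals

Consider pairs $(P,P')$ in which $P$ has type I and dominates $\mathbf d$, while $P'$ has type II and the opposite orientation. We treat two cases together.

- **Generic case.** $P'$ dominates $\mathbf d$. We put $\mathbf d^*=\mathbf d$.
- **Tree case.** Here $a=2$ and $b\ge3$. Let $\mathbf d^*$ have the same sides as $\mathbf d$ and diagonals $e-2$, $f-2$. It is a tree metric with legs $s_i+1$. The corners of $P'$ are at distances exactly $\mathbf d^*$.

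The balls always have radii $s_i$. In a map with distances $\mathbf d^*$ of the tree case, (G3) still holds. In fact, every geodesic between two marked vertices then avoids the balls of the other two.

By (G1) and (G2), the boundary of $P$ can touch itself only where sides $i-1$ and $i$ meet in $\mathsf B_i$. From such a vertex on, they coincide up to the corner $i$, since otherwise some $(i-1)$-geodesic would miss part of the tail. So $P$ is a disk with a simple boundary, with a path of length $k_i\le s_i$ attached at each corner. We call this path a *stalk*.

Likewise, the heads of $P'$ are rigid, so inside $\mathsf B_i$ its sides meet only along a stalk, of length $k_i'\le s_i$.

Call the pair *reduced* if $\min(k_i,k_i')=0$ for all $i$. Removing one edge from both stalks at $i$ is a bijection from the pairs with $\min(k_i,k_i')\ge1$ to all pairs for the leg $s_i-1$.

Let $C$ count the quadrilaterals with a given tree metric, normalized as in (3). Section 4.3 shows that this agrees with (4). By Lemma 4, reduced pairs are counted by

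$$\Delta\big[Q(e,f)^2\big]\quad\text{(generic case)},\qquad \Delta\big[Q(e,f)\,C(e-2,f-2)\big]\quad\text{(tree case)}.\tag{12}$$

To glue a reduced pair, first zip together, for each $i$, the $k_i$ edges on either side of corner $i$ of $P'$. When $k_i>0$, these two paths share only the corner, so planarity is preserved. Then place $P$, without its stalks, in the outer face.

The result is a quadruply-pointed quadrangulation $\mathfrak q$. The four sides form a closed walk $\omega$, with $P$ on its left and $P'$ on its right.

**Proposition 5.** *In the generic case, gluing is a bijection from reduced pairs to the quadrangulations that dominate $\mathbf d$.*

*In the tree case, it is an injection into the quadrangulations with distances $\mathbf d^*$. The four injections obtained from the orders $1234$, $2143$, $1243$ and $2134$ have disjoint images.*

Together with (12), this proves Theorem 1.

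*Proof.* **Step 1: distances in $\mathfrak q$.** For a marked vertex $k$, define on $P$

$$\varphi_k(u)=\max_l\big(d^*_{kl}-d_P(u,l)\big),$$

where $l$ ranges over the corners. Define $\varphi_k$ on $P'$ in the same way. These functions are 1-Lipschitz, and $\varphi_k(l)=d^*_{kl}$.

Let $u$ be on side $i$, at distances $t$ and $t'$ from $i$ and $i+1$. We claim that the maximum is attained at $l=i$ or $l=i+1$. For any $l$, we have $d_P(u,l)\ge d^*_{il}-t$ and $d_P(u,l)\ge d^*_{i+1,l}-t'$. If $l$ did strictly better than both endpoints, it would follow that

$$d^*_{kl}+d^*_{i,i+1}>\max\big(d^*_{il}+d^*_{k,i+1},\ d^*_{i+1,l}+d^*_{ki}\big).$$

This is impossible. For four distinct indices, a sum of two opposite sides is never strictly the largest. Otherwise, it contradicts the triangle inequality.

The two definitions of $\varphi_k$ therefore agree on $\omega$, and give a 1-Lipschitz function on $\mathfrak q$. Hence $\mathfrak q$ dominates $\mathbf d^*$. In the tree case its distances equal $\mathbf d^*$, since $P'$ realizes them.

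**Step 2: geodesics through $P$.** In the generic case, let $\Gamma$ be the union of all $i$-geodesics of $\mathfrak q$, for all $i$. In the tree case, let it be the union of all geodesics between marked vertices.

Suppose one of these geodesics runs along inner edges of $P$, from a boundary vertex $u$ to a boundary vertex $w$. We claim that this subpath is part of a $j$-geodesic *of $P$*, for some $j$. In the paths written below, the first and last portions follow sides of $P$.

In the generic case, say the subpath belongs to an $i$-geodesic. By (G1) and (G2), each of $u,w$ is on side $i$, on side $i-1$ within $\mathsf B_i$, or on side $i+1$ within $\mathsf B_{i+1}$.

- If $u$ is on side $i+1$, then $i+1\to w\to u\to i+2$ is an $(i+1)$-geodesic of $P$.
- If $w$ is on side $i-1$, then $i-1\to w\to u\to i$ is an $(i-1)$-geodesic of $P$.
- Otherwise, $i\to u\to w\to i+1$ is an $i$-geodesic of $P$.

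In the tree case, map each side isometrically onto the corresponding path in the tree of $\mathbf d^*$, and write $\bar u$ for the image of $u$. On $\omega$, the function $\varphi_k$ is the tree distance to $k$. It increases at every step of a geodesic from $k$ to another marked vertex. So the length of the subpath is at most the tree distance from $\bar u$ to $\bar w$.

In a tree, the segment $[\bar u,\bar w]$ extends to a path from an endpoint $k$ of the side of $u$ to an endpoint $l$ of the side of $w$. Thus $k\to u\to w\to l$ is a path in $P$ of length at most $d^*_{kl}$. The diagonals of $P$ exceed those of $\mathbf d^*$, so $kl$ is a side. This proves the claim.

Since $P$ has type I, every inner edge of $P$ in $\Gamma$ therefore lies on the head of a $j$-geodesic of $P$, hence in $\mathsf B_j$. It follows that one face $\Phi$ of $\Gamma$ inside $P$ borders all four key edges. Its boundary, followed with $\Phi$ on the left, visits the balls in the order $1,2,3,4$ and leaves $\mathsf B_i$ by the key edge of side $i$. Every other face of $\Gamma$ inside $P$ has its boundary in a single ball.

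**Step 3: $\Phi$ is determined by $\mathfrak q$.** In the generic case, consider any $\mathfrak q$ that dominates $\mathbf d$. Contract each connected graph $\Gamma\cap\mathsf B_i$ to a point and delete the resulting loops. By (G1)–(G3), what remains consists of four pieces with disjoint interiors, the $i$-th being a union of paths from point $i$ to point $i+1$.

This graph is 2-connected and has exactly two faces incident to all four points. They see these points in opposite cyclic orders. So there is a unique face with the order $1,2,3,4$.

In the tree case, $\Phi$ is the only face of $\Gamma$ whose boundary meets all four balls. Indeed, a geodesic of $P'$ from 1 to 3 belongs to $\Gamma$ and cuts $P'$ into two triangles. The boundary of triangle $123$ avoids the connected ball $\mathsf B_4$, so the whole triangle does. Likewise, triangle $134$ avoids $\mathsf B_2$.

The order in which $\Phi$ visits the balls distinguishes the four injections, so their images are disjoint. In both cases, the key edges are determined by $\mathfrak q$.

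**Step 4: the sides are determined by the key edges.** The *leftmost geodesic* toward $k$, started along a given edge, takes at each vertex the first edge on the left that decreases the distance to $k$. We claim that side $i$ is the union of the two leftmost geodesics started along its key edge, toward $i+1$ and toward $i$.

First suppose an inner edge of $P$ leaves side $i$ beyond the key edge and decreases the distance to $i+1$. Continue it geodesically until it returns to $\omega$. By Step 2, this subpath lies in a ball, which must be $\mathsf B_{i+1}$. It therefore ends on side $i$ or side $i+1$. Following that side gives an $i$-geodesic of $P$ that misses part of the tail, a contradiction.

Next suppose an inner edge of $P'$ leaves head $i$ and decreases the distance to $i$. Its continuation stays in $\mathsf B_i$, so it returns to $\omega$ on side $i$ or side $i-1$. Following that side contradicts the rigidity of the head.

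Seen in the direction of travel, a tail has $P$ on its left and a reversed head has $P'$ on its left. Where two sides have merged into a stalk, the sector on their left consists of sectors of these two kinds. This proves the claim, and with it injectivity.

**Step 5: surjectivity in the generic case.** Let $\mathfrak q$ dominate $\mathbf d$, and take the face $\Phi$ of Step 3. Define the key edges as the edges by which its boundary leaves the balls. Define the sides by the leftmost rule of Step 4. By (G1) and (G2), two sides can meet only if they are consecutive, inside a ball $\mathsf B_i$, where both are leftmost geodesics toward $i$.

Once they meet, they stay together. Indeed, suppose they first meet at $w$ and leave it by different edges. Their continuations contain a simple closed curve through $w$, whose other vertices are closer to $i$ than $w$ is. By the leftmost rule, the two incoming edges lie on opposite sides of this curve. But they are joined by the rest of $\omega$, which stays farther from $i$. This is a contradiction. After a common edge, the leftmost rule gives the same continuation.

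So $\omega$ is a simple closed curve with four stalks. Cutting along it gives quadrilaterals $P$ and $P'$ that dominate $\mathbf d$, and each stalk belongs to exactly one of them. The leftmost rule makes the heads rigid in $P'$.

Finally, there is a curve inside $\Phi$ from key edge $i$ to key edge $i+2$. It separates $i$ from $i+1$ in $P$. An $i$-geodesic of $P$ must therefore use one of these two edges, and by (G1) it uses key edge $i$. The leftmost rule then forces it along the tail. Hence $P$ has type I, and $(P,P')$ is a reduced pair that glues to $\mathfrak q$. ∎

## 4. Enumeration

### 4.1 Generating functions for polygons

Let $W_n$ count disks with a marked corner and boundary length $n$. Define a linear form on polynomials by $\langle y^n\rangle=W_n$. It is proved in [10] that

$$\sum_nW_nz^n=\cfrac1{1-\cfrac{R_1z^2}{1-\cfrac{R_2z^2}{1-\cdots}}}.$$

Equivalently, the monic orthogonal polynomials $p_n$ of this form satisfy $yp_n=p_{n+1}+R_np_{n-1}$ and $\langle p_n^2\rangle=H_n$.

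**Lemma 6.** *Polygons with sides $l_1,\dots,l_k$ are counted by $\langle p_{l_1}\cdots p_{l_k}\rangle$. Quadrilaterals in which corners 1 and 3 are at distance $e$ are counted by $\langle p_{l_1}p_{l_2}p_e\rangle\langle p_ep_{l_3}p_{l_4}\rangle/H_e$.*

*Proof.* Let $c_{n,l}$ count disks whose boundary consists of an arbitrary portion of length $n$ and a rigid geodesic of length $l$. Then $c_{n,n}=1$, and $c_{n,l}=0$ for $l>n$. So the relations $y^n=\sum_lc_{n,l}\,q_l(y)$ define monic polynomials $q_l$.

Take a disk with $k$ boundary portions of lengths $n_i$, and cut off each portion in turn along its outermost geodesic. Writing $N$ for the generating function of polygons, we get

$$W_{n_1+\dots+n_k}=\sum_{l_1,\dots,l_k}N(l_1,\dots,l_k)\prod_ic_{n_i,l_i}.$$

Inverting this triangular system gives $N=\langle q_{l_1}\cdots q_{l_k}\rangle$. The two sides of a lens have equal length, so the $q_l$ are orthogonal. Hence $q_l=p_l$ and $c_{n,l}=\langle y^np_l\rangle/H_l$.

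Now take four portions, with corners 1 and 3 at distance $e$. Cutting off the union of the first two portions gives the generating function

$$c_{n_1+n_2,e}\,\langle p_ey^{n_3+n_4}\rangle=\langle y^{n_1+n_2}p_e\rangle\langle p_ey^{n_3+n_4}\rangle/H_e.$$

The four cuts used above preserve distances between corners, so the same inversion applies. ∎

In particular, lenses are counted by $H_n$. For triangles, Appendix A gives

$$\langle p_lp_mp_n\rangle=T_{l,m,n}\sqrt{H_lH_mH_n}.\tag{13}$$

With the normalization (3), quadrilaterals with first diagonal $e$ are thus counted by $A(e)$. Those with second diagonal $f$ are counted by $A'(f)$.

### 4.2 Generating functions for quadrilaterals

Let $M=\max(d_{12}+d_{34},\,d_{23}+d_{41})$, so that $e+f=M+2\delta$. In a quadrilateral, geodesics realizing the two diagonals share a vertex. Their lengths $e',f'$ therefore satisfy $e'+f'\ge M$.

We use the identity

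$$\mathbf 1_{e'\ge e,\ f'\ge f}=\mathbf 1_{e'\ge e}-\mathbf 1_{f'<f}+\mathbf 1_{e'<e,\ f'<f}.$$

By parity, the last event requires $M\le e'+f'\le M+2\delta-4$. It is impossible for $\delta\le1$. For $\delta=2$, it forces $(e',f')=(e-2,f-2)$, which is a tree metric. This proves Theorem 2, once (4) is established.

### 4.3 Quadrilaterals with a tree metric

Let $a=0$, and consider a quadrilateral with corner distances $\mathbf d$. Since $e+f=d_{23}+d_{41}$, a common vertex of the two diagonals lies on a geodesic from 2 to 3 and on a geodesic from 1 to 4.

Slide side 23, which contributes a factor $H_{d_{23}}$. That side is now rigid, so it contains the common vertex. Next cut along the innermost geodesic from 1 to 4. This geodesic meets side 23. By rigidity, their intersection is a single segment, of some length $k\ge0$.

The remainder consists of two triangles joined by this segment. Their legs are $(s_1,s_2,i)$ and $(s_3,s_4,j)$, with $i+k+j=b$. In each triangle, the two sides at the third corner are rigid and meet only there. Let $\tilde\tau_{s,t}(i)$ count such triangles with legs $(s,t,i)$. Conversely, two such triangles joined by a segment have the required corner distances.

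The second lens must keep side 23 rigid. A competing geodesic could enter and leave that lens only at vertices of the shared segment. So the condition is that this segment be rigid in the lens, and such lenses are counted by $H_{d_{41}}/H_k$. The unnormalized generating function is therefore

$$H_{d_{23}}H_{d_{41}}\sum_{i+k+j=b}\tilde\tau_{s_1,s_2}(i)\,H_k^{-1}\,\tilde\tau_{s_3,s_4}(j).\tag{14}$$

Set $\eta_k=1/h_k$ and $\tau_{s,t}(i)=\tilde\tau_{s,t}(i)\,R^{i+(s+t)/2}/\sqrt{H_{s+t}}$. When $s_3=s_4=0$, formula (14) counts all triangles, and $\tilde\tau_{0,0}(j)=\mathbf 1_{j=0}$. Using (13), and writing $*$ for convolution, we obtain

$$\theta_{s,t}=\tau_{s,t}*\eta,\qquad C=\sqrt{h_{d_{23}}h_{d_{41}}}\;\big(\tau_{s_1,s_2}*\eta*\tau_{s_3,s_4}\big)(b).\tag{15}$$

Since $\kappa$ is the convolution inverse of $\eta$, this is (4).

### 4.4 Passage to the continuum limit

We have $1-x\sim2\alpha\epsilon$. By (1), $\epsilon T\to\mathcal T$ when the arguments are rescaled by $\epsilon$. The convergence is locally uniform, because $T$ is monotone and $\mathcal T$ is continuous. Also $T\le\sqrt{F_\infty}=O(\epsilon^{-1})$.

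Take a tree metric with $a=0$, $s_i=\lfloor S_i/\epsilon\rfloor$ and $b=\lfloor L/\epsilon\rfloor$. Then $\epsilon^2A(e)\to\mathcal A$, and $0\le C\le A$. By (5) and Riemann sums, both $\epsilon^3Q(e,f+2)$ and $\epsilon^3Q(e+2,f+2)$ tend to $\mathcal Q$. These rescaled quantities are uniformly bounded for bounded $S_i$ and $L$.

To treat $C$, note that $\tau\ge0$ and that $\eta_k$ increases in $k$ and is at most 3. For fixed $k$, we have $\eta_k\to3(k+1)/(k+3)$. With $\Theta(n)=\sum_{i\le n}\tau_{s_1,s_2}(i)$, the first identity in (15) gives

$$\theta_{s_1,s_2}(n)\le3\,\Theta(n),\qquad \theta_{s_1,s_2}(n+k)\ge\eta_k\,\Theta(n).$$

Now $h_n\to1/3$ at macroscopic $n$, so $\epsilon\theta\to3\mathcal T$. Letting $\epsilon\to0$ and then $k\to\infty$, we find $\epsilon\,\Theta(\lfloor y/\epsilon\rfloor)\to\mathcal T(S_1,S_2,y)$. Since $C=\sqrt{h_{d_{23}}h_{d_{41}}}\,(\tau_{s_1,s_2}*\theta_{s_3,s_4})(b)$, it follows that $\epsilon^2C\to\mathcal C$.

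We next prove (9). We have $\mathcal T(y,\infty,\infty)=\sqrt K\,(1-e^{-2\alpha y})$, which gives the limits of $\mathcal A$ and $\mathcal C$. Letting $S_1,S_3,S_4\to\infty$ gives

$$\mathcal Q\to K\int_0^{S_2}(1-e^{-2\alpha y})\,e^{-2\alpha(y+L)}\,dy=\frac K{4\alpha}e^{-2\alpha L}(1-e^{-2\alpha S_2})^2.$$

Then let $S_2\to\infty$. We use (9) in this order of limits.

*Proof of Theorem 3.* The partition function is

$$\sum_n(n-1)\tfrac12 3^n\tbinom{2n}ng^n\sim\tfrac14(1-12g)^{-3/2}=2K^3\epsilon^{-6}.$$

Fix the shape $\{1,2\}|\{3,4\}$ and an internal edge $b\ge1$. We sum over legs up to $\lfloor S_i/\epsilon\rfloor$, which cancels the operator $\Delta$. There are two families to count.

- *Maps with $\delta\ge1$.* The largest sum is $d_{13}+d_{24}$ or $d_{14}+d_{23}$. By (5), $Q(e,f+2)-Q(e+2,f+2)=A(e)-C(e,f)$. So by (6), the weight of this family times $\epsilon^5$ tends to $2\mathcal Q(\mathcal A-\mathcal C)+(S_3\leftrightarrow S_4)$.
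- *Maps with $\delta=0$ in the image of one of the four injections of Proposition 5.* Opposite orders contribute equally, by mirror symmetry. So by (12), the weight of this family times $\epsilon^5$ tends to $2\mathcal Q\mathcal C+(S_3\leftrightarrow S_4)$.

Sum over $b\le L_0/\epsilon$ by dominated convergence, and divide by the partition function. This gives (7) and (8), with the event restricted to these two families.

Now let the $S_i$, and then $L_0$, tend to infinity. By (9) and Fatou's lemma, the limiting masses of the two families, summed over the three shapes, add up to at least

$$3\cdot\frac2{K^3}\int_0^\infty\frac{K^2}{4\alpha}e^{-2\alpha L}\,dL=1.$$

Hence no mass escapes to infinity, and the maps outside the two families have vanishing probability. This proves the theorem. It also shows that Fatou's inequality is an equality, which gives the exponential law of section 2.3 and (10). ∎

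*Proof of (11).* Suppose $d_{13}+d_{24}$ is strictly the largest sum. Then the map dominates exactly $\delta$ arrays of hyperbolicity 1. Summing Theorem 1 over all legs gives

$$\sum\delta\,g^n=3\sum_{\min(a,b)=1}Q_\infty(a,b)^2,$$

where $Q_\infty$ is the limit of $Q$ for infinite legs. The partial sums are monotone, so this limit may be taken in any order.

We have $T(u,\infty,\infty)=\sqrt{F_\infty}\,(1-x^{u+1})$. Taking $s_1,s_3,s_4\to\infty$ and then $s_2\to\infty$ in (5) gives

$$Q_\infty(1,b)=Q_\infty(b,1)=F_\infty\sum_{y\ge1}(1-x^y)\,x^{y+b-1}=F_\infty\frac{x^b}{1-x^2}.$$

Summing the squares yields (11). ∎

## 5. Discussion

Theorem 1 reduces the four-point function, away from tree metrics, to the single function $Q$. Theorems 2 and 3 give five of the six distances. In the Brownian sphere, they determine in particular the joint law of the shortest tour through four uniform points and of their shortest perfect matching.

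Two questions remain open here. The first is to evaluate $Q$ for $\delta\ge3$. This would give the full law of the hyperbolicity, for which we have only the mean and the probability of the value zero.

The second concerns (10), which we proved for the exact tree condition in the grand-canonical ensemble of quadrangulations. Tree metrics form a closed cone, so four uniform points of the Brownian sphere form a tree metric with probability *at least* 1/4. We expect equality. Proving it would require showing that the event $1\le\delta\ll\epsilon^{-1}$ is negligible. Formula (7) and the ratio 1/36 do not depend on this point.

Finally, sections 3 and 4.1–4.3 use the face degrees only through the values of the $R_n$ and formula (13). Since the continued fraction of [10] holds for bipartite maps with arbitrary face weights, so do Theorems 1 and 2, provided that (13) is taken as the definition of $T$ and $h_n$ is replaced by $H_n$.

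## Appendix A. Derivation of formula (13)

Rogers' polynomials $C_n(\,\cdot\,;\beta|q)$ satisfy

$$2y(1-\beta q^n)C_n=(1-q^{n+1})C_{n+1}+(1-\beta^2q^{n-1})C_{n-1}.$$

By Rogers' linearization formula [17, §8.5], the coefficient of $C_{t+u}$ in $C_{s+t}C_{s+u}$ is

$$\frac{(\beta;q)_s(\beta;q)_t(\beta;q)_u}{(q;q)_s(q;q)_t(q;q)_u}\cdot\frac{(\beta^2;q)_{s+t+u}}{(\beta q;q)_{s+t+u}}\cdot\frac{(q;q)_{t+u}}{(\beta^2;q)_{t+u}}\cdot\frac{1-\beta q^{t+u}}{1-\beta}.$$

Take $q=x$ and $\beta=x^2$. The recurrence shows that $p_n(y)=R^{n/2}\,C_n\big(y/(2\sqrt R)\big)/[n+1]$. The coefficient above becomes

$$\frac{[s+1][t+1][u+1][s+t+u+3]}{[t+u+1][t+u+3]}.$$

Passing to the monic polynomials and multiplying by $H_{t+u}$ gives

$$\langle p_{s+t}\,p_{t+u}\,p_{u+s}\rangle=R^{s+t+u}\,\frac{[s+1][t+1][u+1][s+t+u+3]}{[3][s+t+1][t+u+1][u+s+1]}.$$

The square of this expression, divided by $H_{s+t}H_{t+u}H_{u+s}$, is (1). This proves (13).
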